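\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\newcommand\fa{\mathfrak{a}}
\newcommand\fap{\mathfrak{a}^{+}}
\newcommand\cfap{\overline{\mathfrak{a}^{+}}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[An elementary proof of the Anker--Zhang formula]
{An elementary proof of the Anker--Zhang formula\\
for the bottom of the $L^2$ spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anker and Zhang expressed the bottom of the $L^2$ spectrum of a locally
symmetric space of any rank through the critical exponent of a modified
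Poincar\'e series. Their proof rests on the two-sided Green function
estimates of Anker and Ji. We replace these estimates by two explicit
functions on the Weyl chamber and integration by parts. No Green function,
heat kernel or spherical function is needed.
\end{abstract}

\maketitle

\section{Introduction}

Our notation for symmetric spaces follows \cite{Hel00}. Throughout, $G$ is
a connected noncompact semisimple Lie group with finite center, $K$ is a
maximal compact subgroup, and $X=G/K$ carries the metric given by the
Killing form, with distance $d$ and origin $o=eK$. We fix a Cartan subspace
$\fa$, of dimension $\ell$ and identified with its dual, and an open Weyl
chamber $\fap$. The positive roots $\alpha\in\Sigma^+$ have multiplicities
$m_\alpha$, and $\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$ lies
in $\fap$. For $g\in G$, the vector $g^+\in\cfap$ is defined by
$g\in K(\exp g^+)K$, and we put $x^+=g^+$ when $x=go$.

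Given a discrete torsion-free subgroup $\Gamma$ of $G$, we regard functions
on $Y=\Gamma\backslash X$ as $\Gamma$-invariant functions on $X$. The
$L^2$ spectrum of $-\Delta$ on $Y$ starts at
\begin{equation}\label{Rayleigh}
\lambda_0(Y)=\inf_{0\ne h\in C_c^\infty(Y)}
\frac{\int_Y\|\nabla h\|^2}{\int_Yh^2}\,.
\end{equation}
Let $\delta(\Gamma)$ be the abscissa of convergence of
$\sum_{\gamma\in\Gamma}e^{-s\,d(o,\gamma o)}$. The work of Elstrodt
\cite{Els73}, Patterson \cite{Pat76}, Sullivan \cite{Sul87} and Corlette
\cite{Cor90} shows that, when $\ell=1$,
\begin{equation}\label{RankOne}
\lambda_0(Y)=\|\rho\|^2-\max\{\delta(\Gamma)-\|\rho\|,0\}^2 .
\end{equation}
For $\ell>1$, Leuzinger \cite{Leu04} and Weber \cite{Web08} bounded
$\lambda_0(Y)$ from both sides in terms of $\delta(\Gamma)$; see also
Carron and Pedon \cite[Section 2]{CaPe04}. Anker and Zhang \cite{AnZh22}
recovered an equality by changing the series. For $s>0$ and $g_1,g_2\in G$,
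set
\begin{gather*}
d''_s(H)=\min\{s,\|\rho\|\}\,\bigl\langle\tfrac{\rho}{\|\rho\|},H\bigr\rangle
+\max\{s-\|\rho\|,0\}\,\|H\|\qquad\forall\,H\in\cfap,\\
P''_s(g_1K,g_2K)=\sum\nolimits_{\gamma\in\Gamma}
e^{-d''_s((g_2^{-1}\gamma^{-1}g_1)^+)},
\end{gather*}
and let $\delta''(\Gamma)$ be the infimum of the $s>0$ for which this
series converges. In rank one $\delta''(\Gamma)=\delta(\Gamma)$, so that
their main result \cite[Theorem 1.4]{AnZh22} contains \eqref{RankOne}.

\begin{theorem}[Anker--Zhang]\label{Main}
The exponent $\delta''(\Gamma)$ is independent of $g_1,g_2$ and is at most
$2\|\rho\|$. Moreover,
\begin{equation*}
\lambda_0(Y)=\begin{cases}
\,\|\rho\|^2
&\quad\textnormal{if}\;\;0\le\delta''(\Gamma)\le\|\rho\|,\\
\,\|\rho\|^2-(\delta''(\Gamma)-\|\rho\|)^2
&\quad\textnormal{if}\;\;\|\rho\|\le\delta''(\Gamma)\le2\|\rho\|.
\end{cases}
\end{equation*}
\end{theorem}

In \cite{AnZh22}, the Green function of $X$ is summed over $\Gamma$, and
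$\lambda_0(Y)$ is read off from the convergence of the sum, as in
\cite{Cor90}. The difficulty is thereby placed in the sharp upper and lower
bounds for the Green function \cite[Theorem 4.2.2]{AnJi99}, which come from
spherical Fourier analysis and must hold up to the walls of the chamber.
Carron \cite{Car10} obtained upper bounds more simply, by finite
propagation speed, but the formula requires lower bounds too. Wolf and
Zhang \cite{WoZh23} translated Theorem \ref{Main} into the language of
Quint's growth indicator, taking the theorem as an input. The related
results of \cite{LWW24,BeLi25} on temperedness use representation theory.

The purpose of this note is to prove Theorem \ref{Main} by calculus in
polar coordinates. For $\zeta>0$ and $Z\in\cfap$, write
\begin{equation*}
S(\zeta)=\sum\nolimits_{\gamma\in\Gamma}
e^{-\langle\rho,\gamma^+\rangle-\zeta\|\gamma^+\|}
\qquad\text{and}\qquad
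N(Z)=\bigl|\{\gamma\in\Gamma\mid\|\gamma^+-Z\|\le1\}\bigr| .
\end{equation*}
The theorem splits into two inequalities. The first one holds because the
general term of $S(\zeta)$ is essentially a supersolution already.

\begin{proposition}\label{First}
If $\zeta>0$ and $S(\zeta)<+\infty$, then
$\lambda_0(Y)\ge\|\rho\|^2-\zeta^2$.
\end{proposition}

For the second one, we let a bump function travel along a ray of the
chamber and estimate the $L^2$ norm of its sum over $\Gamma$. The ray is
shifted away from the walls, where the radial Laplacian is conjugate to an
almost constant coefficient operator. The shift costs only a constant in
the orbit count, so no analysis near the walls is required.

\begin{proposition}\label{Second}
We have $\lambda_0(Y)\le\|\rho\|^2$. For every
$\sigma>\sqrt{\|\rho\|^2-\lambda_0(Y)}$, there is a constant $C>0$ such
that
\begin{equation*}
N(Z)\le C\,e^{\langle\rho,Z\rangle+\sigma\|Z\|}\qquad\forall\,Z\in\cfap .
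\end{equation*}
\end{proposition}

\begin{remark}
The individual devices are classical. Bounding $\lambda_0$ from below by a
positive supersolution goes back to Barta \cite{Bar37}, and is central in
\cite{Sul87}. Conjugating a radial Laplacian by the square root of its
density is standard \cite[Chapter II, \S3]{Hel00}. Our bump is set in
motion by the Galilean symmetry of the heat equation, the analytic form of
the Cameron--Martin change of measure. Orbit counts have been deduced from
$L^2$ estimates on the quotient before, for instance from the decay of
matrix coefficients in \cite[Proposition 7.3]{LeOh22}. What we contribute
is their combination into a direct proof. It detects exponential rates
only, and does not recover the polynomial factors in \cite{AnJi99}.
\end{remark}

\section{First inequality}

Apart from \eqref{Rayleigh}, we use two standard facts about $X$. The first
is that the Cartan projection contracts distances
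\cite[Lemmas 2.1 and 2.3]{Kas08}:
\begin{equation}\label{Lipschitz}
\|x^+-y^+\|\le d(x,y)
\qquad\text{and}\qquad
\|(g_1gg_2)^+-g^+\|\le\|g_1^+\|+\|g_2^+\|
\end{equation}
for all $x,y\in X$ and $g,g_1,g_2\in G$.

The second is the description of polar coordinates $x=k(\exp H)o$, with
$k\in K$ and $H\in\fap$; see
\cite[Chapter I, Theorem 5.8, and Chapter II, Proposition 3.9]{Hel00}.
They cover an open set of full measure, on which $x\mapsto x^+$ is smooth.
The maps $H\mapsto k(\exp H)o$ are isometric and meet the $K$-orbits
orthogonally. The volume element is $\omega(H)\,dH\,dk$, for a suitable
Haar measure on $K$, where
\begin{equation*}
\omega(H)=\prod\nolimits_{\alpha\in\Sigma^+}
(\sinh\langle\alpha,H\rangle)^{m_\alpha}\le e^{2\langle\rho,H\rangle}.
\end{equation*}
On functions $f(x^+)$, the Laplacian acts as
\begin{equation}\label{Radial}
Lf=\omega^{-1}\dive(\omega\nabla f)=\Delta_{\fa}f+\langle b,\nabla f\rangle,
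\qquad
b(H)=\sum\nolimits_{\alpha\in\Sigma^+}
m_\alpha\coth\langle\alpha,H\rangle\,\alpha ,
\end{equation}
where $\Delta_{\fa}$ is the Euclidean Laplacian and $b=\nabla\log\omega$.

Fix $\zeta>0$ and put
\begin{equation*}
\psi(H)=\langle\rho,H\rangle+\zeta\sqrt{1+\|H\|^2},\qquad
F(x)=e^{-\psi(x^+)},\qquad \lambda=\|\rho\|^2-\zeta^2 .
\end{equation*}
By \eqref{Lipschitz}, $\log F$ is a Lipschitz function on $X$.

\begin{lemma}\label{Super}
We have $-\Delta F\ge\lambda F$ on $X$ in the sense of distributions.
\end{lemma}

\begin{proof}
The function $\psi$ is smooth and convex on $\fa$, and
$\|\nabla\psi-\rho\|\le\zeta$. On $\fap$, its gradient
$\nabla\psi=\rho+\zeta H/\sqrt{1+\|H\|^2}$ belongs to $\fap$. Since
$\coth\ge1$ on $(0,+\infty)$, this gives
$\langle b,\nabla\psi\rangle\ge2\langle\rho,\nabla\psi\rangle$. Therefore
$f=e^{-\psi}$ satisfies, on $\fap$,
\begin{equation*}
-\frac{Lf}{f}
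=\Delta_{\fa}\psi+\langle b,\nabla\psi\rangle-\|\nabla\psi\|^2
\ge2\langle\rho,\nabla\psi\rangle-\|\nabla\psi\|^2
=\|\rho\|^2-\|\nabla\psi-\rho\|^2\ge\lambda .
\end{equation*}
Let $0\le\varphi\in C_c^\infty(X)$ and
$\bar\varphi(H)=\int_K\varphi(k(\exp H)o)\,dk$. The functions $\omega$, $f$
and $\bar\varphi$ are smooth on $\fa$, and $\omega$ vanishes on the walls.
Hence integration by parts on $\fap$ produces no boundary term:
\begin{equation*}
\int_X\langle\nabla F,\nabla\varphi\rangle
=\int_{\fap}\omega\,\langle\nabla f,\nabla\bar\varphi\rangle
=-\int_{\fap}\omega\,(Lf)\,\bar\varphi
\ge\lambda\int_{\fap}\omega f\bar\varphi
=\lambda\int_XF\varphi .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{First}]
Let $u(x)=\sum_{\gamma\in\Gamma}F(\gamma x)$, so that
$u(o)\le S(\zeta)<+\infty$. The logarithms of the terms share one Lipschitz
constant. Thus the series converges locally uniformly to a positive
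$\Gamma$-invariant function, and $\log u$ is Lipschitz. Summing the
translates of Lemma \ref{Super} gives $-\Delta u\ge\lambda u$ in the sense
of distributions. This is a local property, so it holds on $Y$ as well. By
regularization, we may test it against any nonnegative Lipschitz function
with compact support in $Y$. Taking $h^2/u$, with $h\in C_c^\infty(Y)$
real, we get
\begin{equation*}
\lambda\int_Yh^2
\le\int_Y\Bigl\langle\nabla u,\nabla\frac{h^2}{u}\Bigr\rangle
=\int_Y\Bigl(\|\nabla h\|^2-\Bigl\|\nabla h-\frac hu\nabla u\Bigr\|^2\Bigr)
\le\int_Y\|\nabla h\|^2 .
\end{equation*}
By \eqref{Rayleigh}, $\lambda_0(Y)\ge\lambda$.
\end{proof}

\section{Second inequality}

We now construct the travelling bump. Fix $\eps>0$. The function $\chi$
equal to $\cos^3$ on $[-\frac\pi2,\frac\pi2]$ and to $0$ elsewhere is of
class $C^2$ and satisfies $\chi''\ge-3\chi$. In orthonormal coordinates on
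$\fa$, set
\begin{equation*}
\theta(H)=\prod\nolimits_{j=1}^{\ell}\chi(\kappa H_j),
\qquad\text{where}\quad
\kappa=\min\bigl\{\tfrac12,\sqrt{\eps/(3\ell)}\bigr\}.
\end{equation*}
Then $\theta\ge0$ is supported in a compact cube $Q$, and
\begin{equation}\label{Theta}
\Delta_{\fa}\theta\ge-\eps\,\theta,
\qquad\quad
\theta(H)\ge(\cos1)^{3\ell}>0\quad\text{if}\;\;\|H\|\le2 .
\end{equation}
Notice that $b(H)\to2\rho$ when all the $\langle\alpha,H\rangle$, with
$\alpha\in\Sigma^+$, tend to $+\infty$. If $H_0$ is a large enough positive
multiple of $\rho$, we have therefore
\begin{equation}\label{Deep}
\Omega:=H_0+Q+\cfap\subset\fap
\qquad\text{and}\qquad
\tfrac14\|b\|^2\le\|\rho\|^2+\eps\quad\text{on}\;\;\Omega .
\end{equation}
For $\xi\in\cfap$ and $t\ge0$, define
\begin{equation*}
\Phi_t(H)=e^{t\|\xi\|^2-\langle\xi,H\rangle}\,\theta(H-H_0-2t\xi),
\qquad
F_t(x)=(\omega^{-1/2}\Phi_t)(x^+),
\qquad
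u_t(x)=\sum_{\gamma\in\Gamma}F_t(\gamma x).
\end{equation*}
As $\Phi_t$ is supported in $\Omega$, away from the walls, $F_t(x)$ is of
class $C^2$ in $(t,x)$. Its support in $x$ stays in a compact set while $t$
remains bounded. So the last sum is locally finite, and $u_t\ge0$ has the
same two properties on $Y$.

\begin{lemma}\label{Energy}
Let $\tau=\|\rho\|^2+2\eps-\lambda_0(Y)$. Then
\begin{equation*}
\|u_t\|_{L^2(Y)}\le e^{\tau t}\,\|u_0\|_{L^2(Y)}\qquad\forall\,t\ge0 .
\end{equation*}
\end{lemma}

\begin{proof}
On the one hand, differentiating $\Phi_t$ and using \eqref{Theta}, we find
\begin{equation*}
\Delta_{\fa}\Phi_t-\partial_t\Phi_t
=e^{t\|\xi\|^2-\langle\xi,H\rangle}\,(\Delta_{\fa}\theta)(H-H_0-2t\xi)
\ge-\eps\,\Phi_t .
\end{equation*}
On the other hand, \eqref{Radial} yields
\begin{equation*}
L(\omega^{-1/2}\Phi_t)=\omega^{-1/2}(\Delta_{\fa}\Phi_t-V\Phi_t),
\qquad
V=\omega^{-1/2}\Delta_{\fa}\,\omega^{1/2}
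=\tfrac14\|b\|^2+\tfrac12\dive b .
\end{equation*}
Here $\dive b\le0$, because $\coth$ is decreasing. Hence
$V\le\|\rho\|^2+\eps$ on $\Omega$, by \eqref{Deep}. Altogether,
\begin{equation*}
\partial_tF_t\le\Delta F_t+(\|\rho\|^2+2\eps)F_t ,
\end{equation*}
and $u_t$ inherits this inequality. Multiply it by $u_t\ge0$, integrate
over $Y$, and apply \eqref{Rayleigh}, which extends to $C_c^2(Y)$ by
density:
\begin{equation*}
\frac12\,\frac{d}{dt}\int_Yu_t^2
\le-\int_Y\|\nabla u_t\|^2+(\|\rho\|^2+2\eps)\int_Yu_t^2
\le\tau\int_Yu_t^2 .
\end{equation*}
The lemma follows by integrating in $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Second}]
When $\xi=0$, the function $u_t$ is nonzero and independent of $t$, so
Lemma \ref{Energy} forces $\tau\ge0$. As $\eps$ is arbitrary,
$\lambda_0(Y)\le\|\rho\|^2$.

Now let $\sigma>\sqrt{\|\rho\|^2-\lambda_0(Y)}$ and choose $\eps>0$ so that
$\tau=\sigma^2$. Given $Z\in\cfap$, write
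\begin{equation*}
Z=2t\xi\qquad\text{with}\quad\xi\in\cfap,\quad\|\xi\|=\sigma,\quad t\ge0 .
\end{equation*}
Then $\langle\xi,Z\rangle=\sigma\|Z\|=2\sigma^2t$. We shall estimate from
both sides the integral of $u_t$ over the ball
$B=B(o,\|H_0\|+1)\subset X$. The constants implied by $\lesssim$ and
$\gtrsim$ do not depend on $Z$, $\xi$ or $t$.

Let us begin with the upper bound. The factor $e^{-\langle\xi,H\rangle}$ is
bounded on $H_0+Q$, uniformly for $\|\xi\|=\sigma$, so that
$\|u_0\|_{L^2(Y)}\lesssim1$. Moreover, the fibers of the projection
$B\to Y$ have bounded cardinality, as $\Gamma$ is discrete. By the
Cauchy--Schwarz inequality and Lemma \ref{Energy},
\begin{equation}\label{Above}
\int_Bu_t\lesssim\|u_t\|_{L^2(Y)}\lesssim e^{\sigma^2t}.
\end{equation}

For the lower bound, consider $\gamma\in\Gamma$ with $\|\gamma^+-Z\|\le1$,
and write $\gamma o=k(\exp\gamma^+)o$ with $k\in K$. The point
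\begin{equation*}
p=k\exp(\gamma^++H_0)\,o
\end{equation*}
lies at distance $\|H_0\|$ from $\gamma o$, whence
$B(p,1)\subset\gamma B$. Since $p^+=\gamma^++H_0$, every $x\in B(p,1)$
satisfies $\|x^+-H_0-Z\|\le2$, by \eqref{Lipschitz}. For such $x$, the
bound $\omega\le e^{2\langle\rho,\cdot\rangle}$ and \eqref{Theta} give
\begin{equation*}
F_t(x)\gtrsim e^{-\langle\rho,Z\rangle}\,e^{\sigma^2t-\langle\xi,Z\rangle}
=e^{-\langle\rho,Z\rangle-\sigma^2t}.
\end{equation*}
All unit balls of $X$ have the same volume and $F_t\ge0$. Consequently,
\begin{equation}\label{Below}
\int_Bu_t=\sum\nolimits_{\gamma\in\Gamma}\int_{\gamma B}F_t
\gtrsim N(Z)\,e^{-\langle\rho,Z\rangle-\sigma^2t}.
\end{equation}
Comparing \eqref{Above} with \eqref{Below}, we obtain
$N(Z)\lesssim e^{\langle\rho,Z\rangle+2\sigma^2t}
=e^{\langle\rho,Z\rangle+\sigma\|Z\|}$.
\end{proof}

It remains to put the two inequalities together.

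\begin{proof}[Proof of Theorem \ref{Main}]
Each $d''_s$ is a Lipschitz function on $\cfap$. By \eqref{Lipschitz}, the
convergence of $P''_s(g_1K,g_2K)$ is thus independent of $g_1,g_2$. As
$P''_s$ is nonincreasing in $s$ and $P''_{\|\rho\|+\zeta}(o,o)=S(\zeta)$,
we have
\begin{equation*}
\zeta_1:=\max\{\delta''(\Gamma)-\|\rho\|,0\}
=\inf\{\zeta>0\mid S(\zeta)<+\infty\}.
\end{equation*}
By Proposition \ref{Second}, the number
$\zeta_0=\sqrt{\|\rho\|^2-\lambda_0(Y)}$ is well defined, and it belongs to
$[0,\|\rho\|]$. Proposition \ref{First} says that $\zeta_0\le\zeta_1$.

Conversely, let $\zeta>\sigma>\zeta_0$. For each $\gamma\in\Gamma$, the set
$\gamma^++\{H\in\fap\mid\|H\|\le1\}$ is contained in $\fap$ and has a
positive volume which does not depend on $\gamma$. On this set,
$e^{-\langle\rho,Z\rangle-\zeta\|Z\|}$ is comparable to its value at
$\gamma^+$, uniformly in $\gamma$. Hence, by Proposition \ref{Second},
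\begin{equation*}
S(\zeta)\lesssim\int_{\fap}N(Z)\,e^{-\langle\rho,Z\rangle-\zeta\|Z\|}\,dZ
\lesssim\int_{\fap}e^{-(\zeta-\sigma)\|Z\|}\,dZ<+\infty .
\end{equation*}
This proves that $\zeta_1=\zeta_0$. In other words,
$\lambda_0(Y)=\|\rho\|^2-\zeta_1^2$, and
$\delta''(\Gamma)\le\|\rho\|+\zeta_0\le2\|\rho\|$.
\end{proof}

\end{document}
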